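\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Non-isomorphic subgraphs in random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Krivelevich and Zhukovskii described how the number of isomorphism types of induced subgraphs of $G(n,p)$ evolves as $p$ grows from the subcritical range to $1/2$. We give a short elementary proof of all six parts of their theorem. One inequality replaces the three separate union bounds over isomorphisms. The second order term in the dense range comes from a change of measure that treats all $p\gg\ln n/n$ at once. The exponential lower bound for $np\geq1+\varepsilon$ comes from a deterministic inequality for rooted trees, and needs no information about the structure of the giant component.
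\end{abstract}

\section{Introduction}
\label{sc:intro}

Write $\mu(G)$ for the number of isomorphism types among the induced subgraphs of a graph $G$. If $G$ has $n$ vertices, then $n+1\leq\mu(G)\leq2^n$. Shelah~\cite{Shelah}, confirming a conjecture of Erd\H{o}s and R\'enyi, showed that $\mu(G)$ is exponential in $n$ when all cliques and independent sets of $G$ have size $O(\log n)$. For random graphs, M\"uller~\cite{Muller} obtained $\mu(G(n,1/2))=2^{(1-o(1))n}$ whp\footnote{An event holds whp if its probability tends to $1$ as $n\to\infty$.}. Complementation preserves $\mu$, so only $p\leq1/2$ needs to be considered. Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii~\cite{BDSZZ} located the onset of exponential growth up to a constant factor: whp
\begin{itemize}
\item $\mu(G(n,p))=2^{o(n)}$ when $np$ is at most a constant smaller than $1$, and
\item $\mu(G(n,p))=2^{\Theta(n)}$ when $np$ exceeds a sufficiently large constant.
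\end{itemize}
A much more precise description is the main result of Krivelevich and Zhukovskii~\cite{KZ}.

\begin{theorem}[{\cite[Theorem 1]{KZ}}]
\label{th:main}
Fix $\varepsilon>0$, and let $G\sim G(n,p)$ with $p=p(n)\in[0,1/2]$. Each of the following bounds holds whp in the stated range.
\begin{enumerate}
\item For $p\gg\frac{\ln n}{n}$,
$$
\mu(G)=2^n-2^{n(1-2p(1-p))+(1-o(1))\sqrt{8np(1-p)(1-2p(1-p))\ln n}}.
$$
\item For $np\geq(2+\varepsilon)\ln n$, $\mu(G)=(1-o(1))2^n$.
\item For $np\leq(2-\varepsilon)\ln n$, $\mu(G)=o(2^n)$.
\item For $np\geq C$, where $C=C(\varepsilon)$ is a suitable constant, $\mu(G)\geq2^{(1-\varepsilon)n}$.
\item Provided that $\varepsilon$ is small enough, $\mu(G)\geq2^{\varepsilon n/1000}$ for $np\geq1+\varepsilon$, and $\mu(G)\leq2^{3\varepsilon n}$ for $np\leq1+\varepsilon$.
\item Provided that $\varepsilon<1$, $\mu(G)\geq2^{n^{c_1}}$ for $np\geq1-\varepsilon$, and $\mu(G)\leq2^{n^{c_2}}$ for $np\leq1-\varepsilon$. Here $0<c_1\leq c_2<1$ are continuous decreasing functions of $\varepsilon\in(0,1)$. Both tend to $0$ as $\varepsilon\to1$, and both are $1-\Theta(\varepsilon^2)$ as $\varepsilon\to0$.
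\end{enumerate}
\end{theorem}

This paper gives a simpler proof of the whole of Theorem~\ref{th:main}. No result of~\cite{KZ} is assumed, and only textbook facts are quoted. The separate theorems of~\cite{KZ} on random regular graphs are not treated.

\paragraph{Strategy and structure of the proof.} Most of the work in~\cite{KZ} is spent on three tasks, and we carry out each of them differently.

The first task is to rule out isomorphisms that move many vertices. In~\cite{KZ} this is done separately for parts 1, 2 and 4, in the first two cases by finding the largest term of a double sum. We use a single application of Markov's inequality (Lemma~\ref{lm:moved}), after which at most a geometric series remains. Splitting the pairs of vertices into orbits is classical~\cite{ER-asym}, and a similar comparison of long orbits with orbits of length two is used in graph matching~\cite{CK}.

The second task, in part 1, is to find two vertices whose neighbourhoods are as close as the first moment allows. The proof in~\cite[Appendix A]{KZ} is a truncated second moment calculation, with local limit estimates in three ranges of $p$. In Section~\ref{sc:1} we tilt the joint law of two neighbourhoods, so that the required deviation becomes typical, and apply Jensen's inequality. This use of Jensen's inequality is adapted from a technique of Yassaee, Aref and Gohari~\cite{YAG} in information theory; see also~\cite[Theorem 7]{LYV}. We look for the two vertices inside a small set, as Ahn, Chakraborti, Hendrey, Kim and Oum~\cite{ACHKO} do for constant $p$.

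The third task is the lower bound in part 5. In~\cite{KZ} it is derived from an estimate for Galton--Watson trees, the Ding--Lubetzky--Peres contiguous model of the giant component, and a theorem of Verbitsky and Zhukovskii on the automorphisms of the 2-core. We need none of these. We show in Section~\ref{sc:5} that a non-trivial rooted tree with $\ell$ leaves and $s$ pairs of siblings has at least $2^{3\ell/2-s}$ types of rooted subtrees (see~\cite{CSW} for upper bounds on this number). Exploring $G$ for $k=\Theta(\varepsilon n)$ steps gives a tree with at least about $k/e$ leaves and at most about $k/2$ pairs of siblings. This suffices because $e<3$.

The remaining ideas come from earlier work. The reduction of part 1 to pairs of vertices, the use of minimum degree in part 2, the argument for part 3, and the use of tree components in part 6 are from~\cite{KZ}. Part 4 and the upper bounds in parts 5 and 6 follow the outlines in~\cite{BDSZZ,KZ}. In part 6 we work with exponents that are valid for all $\varepsilon$, so that no case distinction on $\varepsilon$ is needed.

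\paragraph{Notation.} Throughout, $G\sim G(n,p)$ has vertex set $[n]$, and $n$ is large. The {\it class} of $U\subset[n]$ consists of all $U'\subset[n]$ with $G[U']\cong G[U]$, so that $\mu(G)$ is the number of classes. A set $U$ is {\it unique} if it is alone in its class, and {\it balanced} if $||U|-n/2|\leq n^{2/3}$. All but $o(2^n)$ sets are balanced. Terms $o(1)$ may have either sign.

\section{Preliminaries}
\label{sc:prelim}

We use Bernstein's inequality for a binomial random variable $X$,
\begin{equation}
\Prob(|X-\E X|\geq t)\leq2\exp\left(-\frac{t^2}{2\,\mathrm{Var}X+2t/3}\right)\qquad(t>0),
\label{eq:bernstein}
\end{equation}
and the bound $\sum_{i\leq\theta N}\binom{N}{i}\leq2^{H(\theta)N}$ for $\theta\leq1/2$, where $H$ is the binary entropy function.

An injection $\sigma:U\to[n]$ {\it moves} a vertex $x\in U$ if $\sigma(x)\neq x$, and it moves a pair $\pi\in\binom{U}{2}$ if $\sigma(\pi)\neq\pi$. We call $\sigma$ an {\it embedding of $U$} if it is an isomorphism from $G[U]$ to $G[\sigma(U)]$.

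\begin{lemma}
\label{lm:moved}
Let $0<p\leq1/2$ and $t\geq0$, and fix an injection $\sigma:U\to[n]$ that moves $N$ pairs. The probability that $\sigma$ is an embedding and moves at least $t$ edges of $G[U]$ is at most $p^{t/2}e^{-pN/4}$.
\end{lemma}

\begin{proof}
Form an auxiliary graph on $\binom{[n]}{2}$ by joining each moved pair $\pi$ to $\sigma(\pi)$. Call its components of size at least two {\it blocks}. The blocks are disjoint and cover all moved pairs. Give a block of size $j$ weight $p^{-j/2}$ if all its pairs are edges of $G$, weight $1$ if none of them is, and weight $0$ otherwise. The weights are independent. As $j/2\geq1$, the expected weight of a block is
$$
p^{j/2}+(1-p)^j\leq\bigl(p+(1-p)^2\bigr)^{j/2}\leq(1-p/2)^{j/2}\leq e^{-pj/4}.
$$
So the product of all weights has expectation at most $e^{-pN/4}$. If $\sigma$ is an embedding, then no block has weight $0$. If it also moves at least $t$ edges, then the product is at least $p^{-t/2}$. Markov's inequality gives the result.
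\end{proof}

A moved vertex $x$ lies in at most one unmoved pair, namely $\{x,\sigma(x)\}$. Hence, if $|U|\geq n/10$, an injection of $U$ that moves exactly $s$ vertices moves at least $s(|U|-2)/2\geq sn/25$ pairs. There are at most $n^{2s}$ such injections. Thus, for every fixed $U$ with $|U|\geq n/10$,
\begin{equation}
\Prob\left(\begin{array}{c}\text{some embedding of $U$ moves exactly}\\ \text{$s$ vertices and at least $t$ edges}\end{array}\right)\leq p^{t/2}\left(n^2e^{-np/100}\right)^s.
\label{eq:moved}
\end{equation}

The next two standard facts are needed only in parts 5 and 6. Let $X_k$ be the number of components of $G$ that are trees on $k$ vertices. Let $Z_k=n-\sum_{j\leq k}jX_j$ be the number of vertices outside the tree components with at most $k$ vertices.

\begin{claim}
\label{cl:upper}
For every $k\geq1$, $\mu(G)\leq2^{Z_k}(n+1)^{4^k}$.
\end{claim}

\begin{proof}
An induced subgraph is the disjoint union of a graph induced on some of these $Z_k$ vertices and a forest whose trees have at most $k$ vertices. The type of the forest is determined by the multiplicities of its trees. There are at most $4^{j-1}$ rooted plane trees on $j$ vertices, and hence at most $4^k$ types of trees on at most $k$ vertices.
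\end{proof}

\begin{claim}
\label{cl:components}
Let $np=c+O(1/n)$ for a constant $c>0$, and let $k=O(\ln n)$. Then whp
$$
X_k=(1+o(1))\,\frac{n}{c}\cdot\frac{k^{k-2}}{k!}\left(ce^{-c}\right)^k,
$$
provided that the right-hand side tends to infinity.
\end{claim}

\begin{proof}
By Cayley's formula, $\E X_k=\binom{n}{k}k^{k-2}p^{k-1}(1-p)^{kn-O(k^2)}$, which has the stated asymptotics. Distinct components are disjoint, so $\E X_k(X_k-1)\leq(1-p)^{-k^2}(\E X_k)^2=(1+o(1))(\E X_k)^2$. Now apply Chebyshev's inequality.
\end{proof}

\section{Proof of Theorem~\ref{th:main}, part 1}
\label{sc:1}

Put
$$
q=1-2p(1-p),\qquad\alpha=nq,\qquad\beta=2\sqrt{nq(1-q)\ln n}.
$$
The goal is $\log_2(2^n-\mu(G))=\alpha+(1+o(1))\beta$. Since $q(1-q)\geq p/2\gg\ln n/n$, we have $\ln n\ll\beta\ll nq(1-q)$. For distinct vertices $x,y$, let $A(x,y)$ be the set of vertices other than $x,y$ that are adjacent to both or to neither of them. Let $\xi=\max_{x\neq y}|A(x,y)|$.

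\begin{claim}
\label{cl:xi}
Whp $|\xi-\alpha-\beta|=o(\beta)$.
\end{claim}

\begin{proof}
We have $|A(x,y)|\sim\Bin(n-2,q)$. For fixed $\gamma>1$, inequality~\eqref{eq:bernstein} gives $\Prob(|A(x,y)|\geq\alpha+\gamma\beta)\leq n^{-2\gamma^2+o(1)}$. So whp $\xi<\alpha+\gamma\beta$.

For the other direction, fix $\gamma\in(0,1)$. Split $[n]$ into sets $L,R$ of size $k=\lfloor n/\ln n\rfloor$ each and a set $M$ of size $m=n-2k$. For $x\in L\cup R$, let $\ba_x\in\{0,1\}^M$ record the adjacencies between $x$ and $M$. These vectors are independent. For independent Bernoulli$(p)$ bits $a,b$, define
$$
h(a,b)=\mathbf{1}_{a=b}-q,\qquad g(a)=\E[h(a,b)\mid a]=(1-2p)(p-a).
$$
Both functions have mean zero and absolute value at most $1$. Also
$$
\E h^2=q(1-q),\qquad\E g^2=p(1-p)(1-2p)^2\leq p(1-p)q=\tfrac12\E h^2.
$$
Set $v=mq(1-q)$ and $\lambda=2\gamma\sqrt{(\ln n)/v}=o(1)$. For $\ba,\bb\in\{0,1\}^M$, let
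$$
S(\ba,\bb)=\sum_{i\in M}h(a_i,b_i),\qquad w(\ba,\bb)=\prod_{i\in M}(1+\lambda h(a_i,b_i)),\qquad u(\ba)=\prod_{i\in M}(1+\lambda g(a_i)).
$$
For $x\in L$ and $y\in R$ we have $|A(x,y)\cap M|=mq+S(\ba_x,\ba_y)$. The function $w$ is positive and symmetric, $\E[w(\ba_x,\ba_y)\mid\ba_x]=u(\ba_x)$, and $\E w(\ba_x,\ba_y)=1$.

Let $\Q$ be the probability measure on pairs $(\ba,\bb)$ that has density $w$ with respect to the law of $(\ba_x,\ba_y)$. Under $\Q$ the pairs $(a_i,b_i)$ are still independent. So $S$ has mean $\lambda v=(\gamma+o(1))\beta$ and variance at most $2v=o(\beta^2)$. Since $(1+z)\ln(1+z)=z+z^2/2+O(|z|^3)$,
\begin{align*}
\E_{\Q}\ln w&=m\,\E[(1+\lambda h)\ln(1+\lambda h)]=(\tfrac12+o(1))\lambda^2m\,\E h^2=(2\gamma^2+o(1))\ln n,\\
\E_{\Q}\ln u(\ba)&=m\,\E[(1+\lambda g)\ln(1+\lambda g)]=(\tfrac12+o(1))\lambda^2m\,\E g^2\leq(\gamma^2+o(1))\ln n.
\end{align*}
Both logarithms have variance $O(\lambda^2v)=O(\ln n)$ under $\Q$. As $\gamma^2<\gamma$, Chebyshev's inequality gives $\Q(\mathcal{A})=1-o(1)$ for the set
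$$
\mathcal{A}=\left\{(\ba,\bb):\ S(\ba,\bb)\geq\gamma^2\beta,\ \ w(\ba,\bb)\leq n^{2\gamma},\ \ u(\ba)\leq n^{\gamma},\ \ u(\bb)\leq n^{\gamma}\right\}.
$$

We return to the original measure. Call $(x,y)\in L\times R$ {\it good} if $(\ba_x,\ba_y)\in\mathcal{A}$, and put $W=\sum_{x\in L,\,y\in R}w(\ba_x,\ba_y)$. On the event that $(x,y)$ is good,
$$
\E[W\mid\ba_x,\ba_y]=w(\ba_x,\ba_y)+(k-1)\bigl(u(\ba_x)+u(\ba_y)\bigr)+(k-1)^2\leq(k+n^{\gamma})^2.
$$
The proportion of $W$ contributed by good pairs is at most $1$, and it is $0$ if there are none. By Jensen's inequality for $1/W$, conditionally on $\ba_x,\ba_y$,
$$
\Prob(\text{a good pair exists})\geq\sum_{x\in L,\,y\in R}\E\,\frac{w(\ba_x,\ba_y)\mathbf{1}_{(x,y)\text{ good}}}{W}\geq\frac{k^2\,\Q(\mathcal{A})}{(k+n^{\gamma})^2}=1-o(1).
$$
Choose a good pair $(x,y)$, and only then expose the edges inside $L\cup R$. They contribute $\Bin(2k-2,q)$ further vertices to $A(x,y)$. This variable has variance $o(\beta^2)$, so whp $\xi\geq\alpha+(\gamma^2-o(1))\beta$. Letting $\gamma\to1$ in both bounds proves the claim.
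\end{proof}

\paragraph{Lower bound.} The difference $2^n-\mu(G)$ is at most the number of non-unique sets. Every such set $U$ has an embedding that moves a vertex, so it is of one of the following three kinds.
\begin{itemize}
\item $|U|<n/10$. There are at most $2^{H(1/10)n}\leq2^{n/2}\leq2^{\alpha}$ such sets.
\item $|U|\geq n/10$, and some embedding of $U$ moves at least $400$ vertices. We have $n^2e^{-np/100}\leq e^{-np/200}$. By~\eqref{eq:moved} with $t=0$, the expected number of such sets is at most $2^{n+1}e^{-2np}=o(2^{n-2np})$. As $n-2np\leq\alpha$, whp there are at most $2^{\alpha}$ of them.
\item Some embedding $\sigma$ of $U$ moves between $1$ and $399$ vertices. If $x$ is one of them, then all fixed points of $\sigma$ lie in $A(x,\sigma(x))$. So there are at most $n^2\cdot2^{\xi}\cdot n^{400}$ such sets.
\end{itemize}
By Claim~\ref{cl:xi} and $\ln n\ll\beta$, whp $2^n-\mu(G)\leq2^{\alpha+(1+o(1))\beta}$.

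\paragraph{Upper bound.} Take $x,y$ with $|A(x,y)|=\xi$. For every $B\subset A(x,y)$, the sets $B\cup\{x\}$ and $B\cup\{y\}$ are in the same class. So every class is still represented after the $2^{\xi}$ sets $B\cup\{y\}$ are discarded. Thus whp $2^n-\mu(G)\geq2^{\xi}=2^{\alpha+(1+o(1))\beta}$.\qed

\section{Proof of Theorem~\ref{th:main}, part 2}
\label{sc:2}

Fix a balanced set $U$. The expected number of vertices of degree at most $12$ in $G[U]$ is at most
$$
13n(np)^{12}e^{-p(|U|-13)}=ne^{-(1/2-o(1))np}\leq n^{-\varepsilon/2+o(1)}.
$$
If there is no such vertex, then an embedding of $U$ that moves $s$ vertices moves at least $12$ edges at each of them, and so at least $6s$ edges in total. By~\eqref{eq:moved},
$$
\Prob(U\text{ is not unique})\leq o(1)+\sum_{s\geq1}\left(\frac{(np)^3e^{-np/100}}{n}\right)^s=o(1),
$$
because $z^3e^{-z/100}$ is bounded on $[0,\infty)$. The estimate is uniform over balanced sets. So the expected number of non-unique sets is $o(2^n)$, and Markov's inequality completes the proof.\qed

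\section{Proof of Theorem~\ref{th:main}, part 3}
\label{sc:3}

Fix a balanced set $U$, and let $m=|U|$. Since $mp-\ln m\to-\infty$, the classical threshold for isolated vertices~\cite{ER-evol} shows that whp $G[U]$ has an isolated vertex $x$. The number of vertices $y\notin U$ with no neighbour in $U$ is binomial with mean $(n-m)(1-p)^m\geq n^{\varepsilon/2-o(1)}$, so whp it exceeds $\ln n$. Exchanging $x$ for any such $y$ gives a set in the class of $U$. Hence the size $r(U)$ of this class satisfies $\E[1/r(U)]=o(1)$, uniformly over balanced sets. Therefore $\E\mu(G)=\sum_{U\subset[n]}\E[1/r(U)]=o(2^n)$, and Markov's inequality applies.\qed

\section{Proof of Theorem~\ref{th:main}, part 4}
\label{sc:4}

Choose $\delta\in(0,1/4)$ with $H(2\delta)\leq\varepsilon$. Put $C=20/\delta^2$ and $t=\delta^2n^2p/5\geq4n$. A set of at least $\delta n$ vertices spans at least $2t$ edges in expectation. By~\eqref{eq:bernstein}, it spans fewer than $t$ edges with probability at most $2e^{-t/5}=o(2^{-n})$. So whp all such sets span at least $t$ edges.

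The function $p\ln(1/p)$ is concave, so for large $n$ its minimum on $[C/n,1/2]$ is at $C/n$. This gives $p^{t/2}\leq(C/n)^{2n}$. There are at most $(n+1)^n$ injections from subsets of $[n]$ to $[n]$. By Lemma~\ref{lm:moved}, whp no embedding of any set moves $t$ or more edges.

An isomorphism from $G[U]$ to $G[U']$ moves every edge inside $U\setminus U'$. Thus whp any two sets $U,U'$ in the same class satisfy $|U\triangle U'|=2|U\setminus U'|<2\delta n$. Then every class has at most $2^{H(2\delta)n}\leq2^{\varepsilon n}$ members, and $\mu(G)\geq2^{(1-\varepsilon)n}$.\qed

\medskip

Let $C_0=C(1/2)$. Whp $\mu(G)\geq2^{n/2}$ when $np\geq C_0$. So, when proving the lower bounds in parts 5 and 6, we may assume that $np\leq C_0$.

\section{Proof of Theorem~\ref{th:main}, part 5}
\label{sc:5}

Section~\ref{sc:trees} contains the inequality for rooted trees. In Section~\ref{sc:explore} we find a suitable tree in $G$, and in Section~\ref{sc:complete} we pass from its subtrees to induced subgraphs of $G$. The upper bound is proved in Section~\ref{sc:5upper}.

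\subsection{Rooted trees}
\label{sc:trees}

Let $T$ be a rooted tree. A {\it rooted subtree} of $T$ is either the empty tree or a subtree that contains the root. Let $f(T)$ be the number of types of rooted subtrees under root-preserving isomorphism. Let $\ell(T)$ be the number of {\it leaves}, that is, vertices without children. Let $s(T)$ be the number of unordered pairs of vertices with a common parent, and put
$$
\psi(T)=\tfrac32\,\ell(T)-s(T).
$$

\begin{lemma}
\label{lm:tree}
Every rooted tree $T$ with at least two vertices satisfies $f(T)\geq2^{\psi(T)}$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Suppose that $a$ children of the root are leaves, and that the other children are the roots of branches $T_1,\ldots,T_b$. Since $\binom{a+b}{2}=\binom{a}{2}+ab+\binom{b}{2}$,
\begin{equation}
\psi(T)=\sum_{i=1}^b\psi(T_i)-\binom{b}{2}+\frac{a(4-a-2b)}{2}.
\label{eq:psi}
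\end{equation}

If $b=0$, then $f(T)=a+2$. This suffices, as $\psi(T)=3/2$ for $a=1$ and $\psi(T)\leq2$ for $a\geq2$.

If $a=b=1$, then $\psi(T)=\psi(T_1)+1/2$. A non-empty rooted subtree is formed by keeping or dropping the leaf child and choosing a type in $T_1$. Among these $2f(T_1)$ choices, the only repetition is that a single edge is obtained twice. Counting the empty tree as well, we get $f(T)=2f(T_1)\geq2^{\psi(T)}$.

In all other cases the last term of~\eqref{eq:psi} is at most $0$, and we use the product bound from~\cite[Section 7.1]{KZ}. Keep the root, drop its leaf children, and choose a type, possibly empty, in each $T_i$. The resulting rooted tree determines the sequence of $b$ chosen types up to order. As $b!\leq2^{\binom{b}{2}}$,
\[
f(T)\geq\frac{1}{b!}\prod_{i=1}^bf(T_i)\geq2^{\sum_i\psi(T_i)-\binom{b}{2}}\geq2^{\psi(T)}.\qedhere
\]
\end{proof}

\subsection{Exploring a supercritical random graph}
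\label{sc:explore}

\begin{claim}
\label{cl:explore}
Let $\varepsilon>0$ be small enough, $1+\varepsilon\leq np\leq C_0$, and $k=\lceil\varepsilon n/10\rceil$. Whp $G$ contains a rooted tree $T$ on at most $3k$ vertices such that $\psi(T)\geq k/20$ and $G[V(T)]$ has at most $C_0\varepsilon k$ edges outside $T$.
\end{claim}

\begin{proof}
Put $c=1+\varepsilon/2$ and $m=\lceil c/p\rceil$. Then $mp\to c$ and $n-m\geq\varepsilon n/3-1\geq3k$. We grow a rooted forest in $k$ steps, starting from the empty one. At step $i$, choose a vertex $v_i$ of the forest that has not been chosen before. If there is none, start a new tree with an unused vertex $v_i$ as its root. Then expose the pairs between $v_i$ and exactly $m$ vertices outside the forest, and add the neighbours found as children of $v_i$.

No pair is exposed twice. So, as in~\cite{KS}, we may read the answers from a sequence of independent Bernoulli$(p)$ bits sampled in advance. The numbers of children $d_1,\ldots,d_k$ are then independent $\Bin(m,p)$ variables. Whp their sum is at most $2k$. In that case the forest never has more than $3k$ vertices, and all $k$ steps can be carried out.

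For $j\geq1$, a new tree is started at step $j+1$ only if $d_1+\dots+d_j<j$. Since $mp\geq c>1$, this has probability at most $2e^{-\Omega(j)}$ by~\eqref{eq:bernstein}. Summing over $j\geq\sqrt{k}$, we see that whp the last tree $T$ contains all but at most $\sqrt{k}$ of the vertices $v_i$. Then
$$
\psi(T)\geq\sum_{i=1}^k\left(\frac32\,\mathbf{1}_{d_i=0}-\binom{d_i}{2}\right)-\frac32\sqrt{k}.
$$
The summands are independent, they have bounded variance, and their mean tends to $\frac32e^{-c}-\frac12c^2$. At $c=1$ this equals $(3-e)/(2e)>1/20$. For small $\varepsilon$, Chebyshev's inequality therefore gives $\psi(T)\geq k/20$ whp.

Finally, all exposed edges belong to the forest. Given the exploration, the unexposed pairs in $V(T)$ are edges independently with probability $p$. Since $\binom{3k}{2}p\leq C_0\varepsilon k/2$, whp at most $C_0\varepsilon k$ of them are edges.
\end{proof}

\subsection{Completing the lower bound}
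\label{sc:complete}

Take $\varepsilon$ so small that, in addition, $C_0\varepsilon\leq1$ and $4H(C_0\varepsilon/4)\leq1/50$. Let $T$ be the tree from Claim~\ref{cl:explore}. By Lemma~\ref{lm:tree}, it has at least $2^{k/20}-1$ types of non-empty rooted subtrees $T'$. Each $T'$ is obtained from $G[V(T')]$ by choosing a root and deleting at most $C_0\varepsilon k$ of its at most $4k$ edges. So one type of induced subgraph of $G$ accounts for at most $3k\cdot2^{4kH(C_0\varepsilon/4)}\leq3k\cdot2^{k/50}$ types of $T'$. Hence whp
$$
\mu(G)\geq\frac{2^{k/20}-1}{3k\cdot2^{k/50}}\geq2^{k/40}\geq2^{\varepsilon n/400},
$$
which is more than required.

\subsection{Upper bound}
\label{sc:5upper}

We show that whp $Z_k\leq2\varepsilon n$ for a suitable constant $k$. Claim~\ref{cl:upper} then gives $\mu(G)\leq2^{2\varepsilon n+O(\ln n)}\leq2^{3\varepsilon n}$. Adding edges cannot decrease $Z_k$, so we may assume that $np=c:=1+\varepsilon$. We use the classical identity (see, e.g.,~\cite[Chapter 11]{AS})
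$$
\sum_{j\geq1}\frac{(cj)^{j-1}e^{-cj}}{j!}=1-\rho,\qquad\text{where $\rho\in(0,1)$ solves }1-\rho=e^{-c\rho}.
$$
From $c\rho=-\ln(1-\rho)>\rho+\rho^2/2$ we get $\rho<2\varepsilon$. Fix $k$ such that the first $k$ terms of the series sum to more than $1-2\varepsilon$. By Claim~\ref{cl:components}, $jX_j/n$ tends in probability to the $j$th term. So whp $Z_k\leq2\varepsilon n$.\qed

\section{Proof of Theorem~\ref{th:main}, part 6}
\label{sc:6}

Put $c=1-\varepsilon$ and
$$
I=c-1-\ln c=-\varepsilon-\ln(1-\varepsilon),\qquad c_1=\frac{1}{1+2I},\qquad c_2=\frac{2}{2+I}.
$$
As $\varepsilon$ runs over $(0,1)$, $I$ increases continuously from $0$ to $\infty$, and $I\sim\varepsilon^2/2$ as $\varepsilon\to0$. So $c_1$ and $c_2$ have the properties listed in the theorem.

\paragraph{Upper bound.} Let $np\leq c$, and fix a vertex $x$. If its component has more than $k$ vertices, then breadth-first search from $x$ finds at least $k$ edges among the first $kn$ pairs it tests. This has probability at most
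$$
\Prob(\Bin(kn,p)\geq k)\leq c^k\,\E\,c^{-\Bin(kn,p)}\leq c^ke^{k(1-c)}=e^{-Ik}.
$$
If the component contains a cycle, then some path starting at $x$ has an additional edge from its last vertex to an earlier one. This has probability at most $\sum_{j\geq2}jn^jp^{j+1}=O(1/n)$. Thus $\E Z_k\leq ne^{-Ik}+O(1)$.

Take $k=\lceil\ln n/(I+\ln4)\rceil$ and $\theta=\ln4/(I+\ln4)$. Both $ne^{-Ik}$ and $4^k$ are $O(n^{\theta})$, so Claim~\ref{cl:upper} gives $\E\log_2\mu(G)=O(n^{\theta}\ln n)$. Since $\theta<c_2$, whp $\mu(G)\leq2^{n^{c_2}}$.

\paragraph{Lower bound.} Let $c\leq np\leq C_0$ and $N=\lfloor c/p\rfloor$. Then $N\leq n$, $N=\Theta(n)$ and $Np=c+O(1/N)$. Let $G'\sim G(N,p)$ be the subgraph of $G$ induced on $[N]$. Put $\kappa=1/(1+I)>c_1$ and $k=\lceil\kappa\ln n\rceil$. Then
$$
\frac{k^{k-2}}{k!}=n^{\kappa+o(1)}\qquad\text{and}\qquad\left(ce^{-c}\right)^k=e^{-(1+I)k}=\Theta(1/n).
$$
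By Claim~\ref{cl:components}, whp $G'$ has $n^{\kappa+o(1)}$ tree components on $k$ vertices. Condition on their vertex sets, and select $r=\lceil2n^{c_1}\rceil$ of them. The trees on these sets are independent and uniformly distributed, so any two are isomorphic with probability at most $k!/k^{k-2}=n^{-\kappa+o(1)}$. The expected number of isomorphic pairs is therefore at most $r^2n^{-\kappa+o(1)}=o(r)$. So whp at least $r/2$ of the selected trees are pairwise non-isomorphic. Distinct subfamilies of these trees have non-isomorphic unions, and each union is an induced subgraph of $G$. Hence whp $\mu(G)\geq2^{r/2}\geq2^{n^{c_1}}$.\qed

\end{document}
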